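\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{opbm}{Open problem}

\begin{document}
\title[Trudinger-Moser equations with a drift]{Positive solutions of non-variational Trudinger-Moser equations in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a priori bounds and existence for positive Dirichlet solutions of $-\Delta u+b\cdot\nabla u=\lambda hf(u)$ in smooth planar domains, for $f$ of exponential growth up to the Trudinger-Moser exponent. The drift $b$ need not be small or a gradient. In particular, Adimurthi's existence theorem for $f(u)=ue^{u^2}$ holds whenever $b$ is nowhere a nonnegative multiple of the outer normal, and the Gelfand problem in an arbitrary smooth flow has two solutions below the explosion threshold. The proof combines degree theory with compactness estimates that use neither an energy bound nor moving planes.
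\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary and outer unit normal $\nu$. Fix a vector field $b\in C^\infty(\bar\Omega,\R^2)$ and a positive function $h\in C^\infty(\bar\Omega)$, and set
$$Lu:=-\Delta u+b\cdot\nabla u,\qquad \Delta=\de_{11}+\de_{22}.$$
We write $\lambda_1>0$ for the principal Dirichlet eigenvalue of $L\varphi=\lambda_1h\varphi$. For $\lambda>0$, we look for classical solutions of
\begin{equation}\label{E}\tag{$\mathcal{E}_\lambda$}
\begin{cases}
Lu=\lambda hf(u)\,,\quad u>0&\text{in }\Omega\,,\\
u=0&\text{on }\de\Omega\,,
\end{cases}
\end{equation}
the model case being $f(u)=ue^{u^2}$. This growth is critical for the inequality of Trudinger \cite{Tru} and Moser \cite{Mos},
\begin{equation}\label{MT}\tag{$\mathcal{MT}$}
\sup\left\{\int_\Omega e^{4\pi u^2}dx~:~u\in H^1_0(\Omega),\ \|\nabla u\|_{L^2}\le1\right\}<\infty .
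\end{equation}

For $b=0$, Adimurthi \cite{Adi} solved the model problem for every $\lambda\in(0,\lambda_1)$; see also de Figueiredo-Miyagaki-Ruf \cite{FMR}. These proofs are variational. When $b$ is not a gradient there is in general no functional to work with, and to our knowledge it has remained open whether a theorem of this kind holds. The existence results we know for critical exponential growth with convection, such as that of de Araujo-Faria \cite{AF}, use a Galerkin scheme and need a sublinear term multiplied by a small parameter.

The natural substitute for variational methods is degree theory, which requires a priori bounds. For powers, Gidas-Spruck \cite{GS} obtained such bounds for general operators by rescaling (see Sirakov \cite{Sir} for a recent account). For exponential growth their argument gives no contradiction, since the limit equation $-\Delta v=e^v$ has entire solutions. The estimates of Brezis-Merle \cite{BM} and their extensions (see \cite{MR} and the references there) stop at the growth $e^u$. At the boundary they are usually complemented by moving planes as in de Figueiredo-Lions-Nussbaum \cite{FLN}, a method which a general drift destroys.

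At the critical growth, the compactness theory of Adimurthi-Struwe \cite{AS}, Druet \cite{Dru} and Druet-Thizy \cite{DT} concerns the Laplacian and assumes that the Dirichlet energy is bounded. Malchiodi-Martinazzi-Thizy \cite{MMT} combined estimates of this type with the Leray-Schauder degree at prescribed energy. For $b=0$ and $h=1$, an a priori energy bound was proved in the disk by Malchiodi-Martinazzi \cite{MM}, and recently in simply connected domains by Hu-Wu-Zou \cite{HWZ}.

A drift creates a real difficulty at the boundary. Indeed, Wei-Ye-Zhou \cite{WYZ} constructed solutions of $-\dv(a\nabla u)=\lambda ae^u$ which concentrate on $\de\Omega$ as $\lambda\to0$, something that cannot happen for constant $a$. Roughly speaking, a bubble is pushed in the direction of $b$ and is repelled by the boundary, and the two forces can balance where $b$ is normal and points outwards. The following condition excludes such points:
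\begin{equation}\label{B}\tag{$\mathcal{B}$}
b(\xi)\notin\{t\nu(\xi):t\ge0\}\quad\text{for all }\xi\in\de\Omega .
\end{equation}
It holds, for instance, if $b\cdot\nu<0$ on $\de\Omega$, or if $b$ is tangent to $\de\Omega$ and has no zero there. Our first result is the following.

\begin{thm}\label{T1}
Let $f(t)=te^{t^2}$ and assume \eqref{B}. Then \eqref{E} has a solution if and only if $0<\lambda<\lambda_1$.
\end{thm}

\noindent Nothing is assumed on the size, the divergence or the curl of $b$, or on the topology of $\Omega$. Operators with variable leading coefficients are also covered (Remark \ref{Rgen}).

Theorem \ref{T1} is a special case of a more general statement, most of which needs no condition on $b$ at all. We consider functions $f\in C^1([0,\infty))$ which are nonnegative, positive for large $t$, and satisfy, for some $p\in(0,2]$ and as $t\to\infty$,
\begin{equation}\label{G}\tag{$\mathcal{G}$}
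\frac{f'(t)}{f(t)}=(1+o(1))\,pt^{p-1}\ \text{ if }p<2,\qquad \frac{f'(t)}{f(t)}=2t+O\Big(\frac1t\Big)\ \text{ if }p=2 .
\end{equation}
Typical examples are $e^t$ and $t^qe^{t^p}$ with $q\ge1$.

\begin{thm}\label{T2}
Assume \eqref{G} and one of the following conditions:
\begin{itemize}
\item[(H1)] $p<2$;
\item[(H2)] $p=2$ and $t^{-3}e^{-t^2}f(t)\to\infty$ as $t\to\infty$;
\item[(H3)] $p=2$, $te^{-t^2}f(t)\to\infty$ as $t\to\infty$, and \eqref{B} holds.
\end{itemize}
Then the solutions of \eqref{E} are bounded in $C^2(\bar\Omega)$, uniformly for $\lambda$ in compact subsets of $(0,\infty)$. Moreover:
\begin{itemize}
\item[(a)] If $f(0)=0$ and $\lambda f'(0)<\lambda_1$, the total Leray-Schauder degree of the solutions of \eqref{E} is $-1$. In particular, a solution exists.
\item[(b)] If $f$ is nondecreasing and $f(0)>0$, there is $\lambda^*\in(0,\infty)$ such that \eqref{E} has at least two solutions for $\lambda<\lambda^*$, at least one for $\lambda=\lambda^*$, and none for $\lambda>\lambda^*$.
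\end{itemize}
\end{thm}

\noindent For $f(t)=e^t$, \eqref{E} is the explosion problem in a flow, whose minimal solution and threshold $\lambda^*$ were studied by Berestycki-Kiselev-Novikov-Ryzhik \cite{BKNR}. Part (b) provides a second solution in the plane for every smooth flow and every $\lambda<\lambda^*$. The lower bound on $f$ in (H3) is the one known from the variational theory, and it cannot be weakened to a positive limit (Remark \ref{Ropt}).

\medskip

The a priori bound is proved in three steps. First we show that a solution can be large only near $\de\Omega$, with a rate (Proposition \ref{Ppeak}). We rescale as in \cite{AS} and compare the height of a peak with the potential generated by its own mass, as in the $\sup+\inf$ inequality of Shafrir \cite{Sha}. When $p=2$ the two agree to leading order, so the mass must be estimated to second order. For the Laplacian with bounded energy, estimates of this precision are found in \cite{DT,MM}. Here an alternative replaces the energy bound: either a peak has extra mass around it, which only helps, or it is isolated and a Pohozaev identity applies.

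Second, a peak near $\de\Omega$ forces a large normal derivative. Under (H1) or (H2), this makes the nontangential maximal function of $u$ negligible with respect to $\de_\nu u$, and a Rellich identity closes the estimate. These two tools are borrowed from the linear theory, see Jerison-Kenig \cite{JK}.

Third, under (H3) we bend the vector field in the Rellich identity near $\de\Omega$ so that the drift term becomes coercive. This excludes any concentration of energy at the boundary.

\medskip

For $f(t)=te^{t^2}$ our theorem does not cover drifts which violate \eqref{B}, such as constant ones. The following formal computation, which is not used below, suggests that this is not a defect of the method. A single bubble of height $\gamma$ at distance $d$ from $\de\Omega$ should satisfy $\lambda d^2\gamma f(\gamma)e^{-\gamma^2}\approx1$. It is repelled by the boundary with a force of order $(\gamma^2d)^{-1}$, while the drift exerts a force of order $1$. Equilibrium gives $\lambda f(\gamma)\approx\gamma^3e^{\gamma^2}$, which is the borderline of (H2). We have not proved that this borderline is optimal.

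\begin{opbm}
Let $\Omega$ be a disk, $b\ne0$ a constant vector, $h=1$ and $f(t)=t^qe^{t^2}$ with $1\le q\le3$. Is it true that \eqref{E} has no solution for small $\lambda>0$?
\end{opbm}

\section{Proof of Theorems \ref{T1} and \ref{T2}}
We use standard elliptic estimates, the Harnack inequality and the maximum principle as in \cite{GT}. Let $F(t):=\int_0^tf$. Integrating \eqref{G} we get, as $t\to\infty$,
\begin{equation}\label{fF}
\ln f(t)=(1+o(1))t^p,\qquad F(t)=(1+o(1))\frac{f(t)}{pt^{p-1}},
\end{equation}
and, when $p=2$,
\begin{equation}\label{fF2}
\ln f(t)=t^2+O(\ln t),\qquad F(t)=\big(1+O(t^{-2})\big)\frac{f(t)}{2t}.
\end{equation}
To obtain the formulas for $F$, differentiate $f(t)/(pt^{p-1})$. In particular $f(t)/t\to\infty$, $F(t)=o(tf(t))$, and $f(t)=\max_{[0,t]}f$ for large $t$.

To compute the degree we add a parameter $s\ge0$, as in \cite{FLN}:
\begin{equation}\label{Es}\tag{$\mathcal{E}_{\lambda,s}$}
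Lu=h\big(\lambda f(u)+s\big)\,,\quad u\ge0\ \text{ in }\Omega\,,\qquad u=0\ \text{ on }\de\Omega\,.
\end{equation}
The main ingredient is the following result, proved in Section \ref{Scomp}.

\begin{thm}\label{Tcomp}
Assume \eqref{G} and one of (H1), (H2), (H3). For every $\Lambda\ge1$ there is $C>0$ such that $u\le C$ for every solution $u\in C^2(\bar\Omega)$ of \eqref{Es} with $\lambda\in[\Lambda^{-1},\Lambda]$ and $s\in[0,\Lambda]$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{Tcomp} and elliptic estimates give a bound in $C^{2,\alpha}(\bar\Omega)$ for $\alpha\in(0,1)$, hence the first assertion.

Let $L^{-1}$ be the inverse of $L$ with zero boundary values, and define compact maps of $C^0(\bar\Omega)$ by
$$\mathcal{T}_s(u):=L^{-1}\big(h(\lambda f(u^+)+s)\big).$$
The fixed points of $\mathcal{T}_s$ are the solutions of \eqref{Es}, and the nonzero ones are positive in $\Omega$. Let $\varphi^*>0$ be the principal Dirichlet eigenfunction of the adjoint problem $L^*\varphi^*=\lambda_1h\varphi^*$. Every solution of \eqref{Es} satisfies
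\begin{equation}\label{test}
\lambda_1\int_\Omega h\varphi^*u\,dx=\int_\Omega h\varphi^*\big(\lambda f(u)+s\big)\,dx .
\end{equation}
Since $\lambda f(t)\ge\lambda_1t-C_0$ for some $C_0>0$, there is no solution for $s>C_0$. Let $\mathbb{B}_R$ be the ball of radius $R$ about $0$ in $C^0(\bar\Omega)$. Theorem \ref{Tcomp} and homotopy invariance for $s\in[0,C_0+1]$ give
\begin{equation}\label{deg0}
\deg(I-\mathcal{T}_0,\mathbb{B}_R,0)=0\quad\text{for all large }R .
\end{equation}

(a) Choose $r>0$ such that $\lambda f(t)<\lambda_1t$ for $0<t\le r$. By \eqref{test} with $\tau\lambda$ in place of $\lambda$, the equation $u=\tau\mathcal{T}_0(u)$ has no nonzero solution in $\bar{\mathbb{B}}_r$ for $\tau\in[0,1]$. Hence the degree in $\mathbb{B}_r$ is $1$. By \eqref{deg0}, the degree in $\mathbb{B}_R\setminus\bar{\mathbb{B}}_r$ is $-1$, and this set contains all the solutions of \eqref{E}.

(b) We follow the classical argument of Amann \cite{Ama}. Let $\lambda^*$ be the supremum of the $\lambda$ for which \eqref{E} is solvable. For small $\lambda$, $\mathcal{T}_0$ maps $\bar{\mathbb{B}}_1$ into itself, so that $\lambda^*>0$. Since $f(t)\ge ct$ for all $t\ge0$ and some $c>0$, \eqref{test} gives $\lambda^*<\infty$. By the first assertion, there is a solution $\bar u$ for $\lambda=\lambda^*$.

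Given $\lambda<\lambda^*$, choose $\ve>0$ such that $\lambda f(\bar u+\ve)\le\lambda^*f(\bar u)$ in $\bar\Omega$, and set
$$\mathcal{O}:=\{u\in C^0(\bar\Omega):-1<u<\bar u+\ve\text{ in }\bar\Omega\}.$$
For $u\in\bar{\mathcal{O}}$ and $\tau\in[0,1]$ we have $0\le\tau\mathcal{T}_0(u)\le\bar u$, so that $\tau\mathcal{T}_0(u)\in\mathcal{O}$. Thus the degree of $I-\mathcal{T}_0$ is $1$ in $\mathcal{O}$, and it is $-1$ in $\mathbb{B}_R\setminus\bar{\mathcal{O}}$ for large $R$ by \eqref{deg0}. This gives two solutions, both positive because $f(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The function $f(t)=te^{t^2}$ satisfies \eqref{G}, and (H3) holds. Existence for $\lambda<\lambda_1$ is then Theorem \ref{T2}(a). Since $f(t)>t$ for $t>0$, \eqref{test} excludes $\lambda\ge\lambda_1$.
\end{proof}

\begin{rem}\label{Rgen}\upshape
Both theorems hold for $\mathcal{L}=-a^{ij}\de_{ij}+b^i\de_i$, with coefficients smooth in $\bar\Omega$ and $(a^{ij})$ symmetric positive definite. Write $\mathcal{L}=-\Delta_g+\tilde b\cdot\nabla$ with $g=(a^{ij})^{-1}$. Global isothermal coordinates \cite{AB} give a smooth diffeomorphism of $\bar\Omega$ onto the closure of a planar domain in which $g=e^{2\sigma}|dx|^2$. Multiplying the equation by $e^{2\sigma}$, we are back to \eqref{E}. Condition \eqref{B} is then to be imposed on $\tilde b$ and on the outer normal for the metric $g$.
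\end{rem}

\section{Compactness of the solutions of \eqref{Es}}\label{Scomp}
In this section we prove Theorem \ref{Tcomp}. Throughout, $u$ solves \eqref{Es} with $\lambda\in[\Lambda^{-1},\Lambda]$ and $s\in[0,\Lambda]$, and $c,C$ are positive constants independent of $u,\lambda,s$. We set
$$d(x):=\operatorname{dist}(x,\de\Omega),\qquad N:=-\de_\nu u\ge0\ \text{ on }\de\Omega .$$
Fix $d_0>0$ so small that the nearest point projection $\Pi$ onto $\de\Omega$ is well defined on $\{d\le d_0\}$, that $B_t(\xi-t\nu(\xi))\subset\Omega$ for $\xi\in\de\Omega$ and $t\le d_0$, and that $\nu$ is $d_0^{-1}$-Lipschitz. For $\xi\in\de\Omega$ define the cone
\begin{equation}\label{cone}
\Gamma(\xi):=\big\{x\in\Omega:d(x)<d_0,\ |\Pi(x)-\xi|<d(x)/8\big\}.
\end{equation}
Reducing $d_0$ if necessary, we have
\begin{equation}\label{shadow}
\operatorname{length}\{\xi\in\de\Omega:x\in\Gamma(\xi)\}\ge d(x)/4\quad\text{whenever }d(x)<d_0 .
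\end{equation}

\subsection{Peaks lie close to the boundary}
The next proposition only uses \eqref{G}.

\begin{prop}\label{Ppeak}
There is $T>0$ with the following property. If $u(x)\ge T$ and $d:=d(x)$, then there is $\gamma\ge u(x)$ such that
\begin{equation}\label{close}
d\le e^{-c\gamma^p}\ \text{ if }p<2,\qquad d^2\gamma f(\gamma)e^{-\gamma^2}\le C\ \text{ if }p=2,
\end{equation}
and
\begin{equation}\label{flux}
N(\xi)\ge\frac{c\,\gamma^{1-p}}{d}\quad\text{for all }\xi\in\de\Omega\text{ such that }x\in\Gamma(\xi).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: choice of $\gamma$.} We use a weighted maximum, a variant of the doubling argument in \cite{PQS}. Let $x_0$ be a maximum point of
$$y\mapsto\big(d/8-|y-x|\big)\,e^{u(y)^p/4}$$
in $\bar B_{d/8}(x)$, and set
$$\gamma:=u(x_0),\qquad\rho:=\tfrac12\big(d/8-|x_0-x|\big),\qquad\kappa:=p\gamma^{p-1},\qquad\mu:=(\kappa f(\gamma))^{-1/2}.$$
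Comparing with $y=x$, and using \eqref{fF} for $\mu$, we get as $\gamma\to\infty$
\begin{equation}\label{rhomu}
\gamma\ge u(x),\qquad\rho\ge\frac d{16}e^{-\gamma^p/4},\qquad\ln\mu=-\Big(\frac12+o(1)\Big)\gamma^p .
\end{equation}
Comparing with $y\in B_\rho(x_0)$ we get $u(y)^p\le\gamma^p+4\ln2$. By \eqref{G},
\begin{equation}\label{ratio}
\ln\frac{f(t)}{f(\gamma)}=(1+o(1))\,\kappa(t-\gamma)\quad\text{if }\gamma\to\infty\text{ and }t/\gamma\to1 .
\end{equation}
Hence, for $T$ large,
\begin{equation}\label{almostmax}
u\le\gamma+4/\kappa\quad\text{and}\quad f(u)\le Cf(\gamma)\qquad\text{in }B_\rho(x_0).
\end{equation}

\medskip

\noindent\textbf{Step 2: proof of \eqref{flux}.} Let $r:=\frac12\min\{\rho,\mu\}$. In the unit disk, the function $w(z):=4-\kappa(u(x_0+2rz)-\gamma)$ is nonnegative, $w(0)=4$, and $|-\Delta w+2rb\cdot\nabla w|\le C$ by \eqref{almostmax}. The Harnack inequality gives $w\le C$ in $\bar B_{1/2}$. Since $\kappa\gamma=p\gamma^p$ is large, it follows that $u\ge\gamma/2$ in $\bar B_r(x_0)$. By \eqref{rhomu} we have $\ln(d/r)\le C\gamma^p$, and Lemma \ref{LHopf} yields \eqref{flux}.

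\medskip

\noindent\textbf{Step 3: rescaling.} We prove \eqref{close} by contradiction. Consider a sequence of solutions and points, whose index we omit, along which $\gamma\to\infty$ and
\begin{equation}\label{contra}
d>e^{-(2-p)\gamma^p/32}\ \text{ if }p<2,\qquad d^2\gamma f(\gamma)e^{-\gamma^2}\to\infty\ \text{ if }p=2 .
\end{equation}
We pass to subsequences freely, and in the rest of this proof constants may depend on the sequence. In both cases $d\ge e^{-\gamma^p/8}$, so that $\rho/\mu\ge e^{\gamma^p/9}$ by \eqref{rhomu}. For $|z|<\rho/\mu$ define
$$v(z):=\kappa\big(u(x_0+\mu z)-\gamma\big),\qquad\psi(z):=\frac{\lambda hf(u)}{f(\gamma)}(x_0+\mu z),\qquad m(R):=\int_{B_R}\psi\,dz .$$
Then $v(0)=0$, $-p\gamma^p\le v\le4$, $0\le\psi\le C$ and
\begin{equation}\label{eqv}
-\Delta v=\psi+\eta,\qquad\eta:=\frac{sh}{f(\gamma)}-\mu\,b\cdot\nabla v,
\end{equation}
where $h$ and $b$ are evaluated at $x_0+\mu z$.

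By the Harnack inequality, elliptic estimates and \eqref{ratio}, $v$ converges in $C^1_{loc}(\R^2)$ to a solution of $-\Delta v_\infty=Ae^{v_\infty}$, where $A=\lim\lambda h(x_0)>0$, and $\psi\to Ae^{v_\infty}$ locally uniformly. By the theorem of Chen-Li \cite{CL}, the integral $\int_{\R^2}Ae^{v_\infty}dz$ equals $8\pi$ if it is finite. In any case,
\begin{equation}\label{mass}
\text{for every }\ve>0\text{ there is }R_\ve\ge1\text{ such that eventually }m(R_\ve)\ge8\pi-\ve .
\end{equation}

Set $\ell:=\ln(d/\mu)\to\infty$. We have $d(y)\ge7d/8$ in $B_\rho(x_0)$, and $Lu\ge\lambda hf(u)\ge0$ in $\Omega$. The Green representation of $u(x_0)$ and Lemma \ref{LGreen} therefore give
\begin{equation}\label{green}
2\pi p\gamma^p\ge\int_{B_R}\big(\ell-C-\ln|z|\big)\psi\,dz\qquad\text{for all }R\le\rho/\mu .
\end{equation}
If $p<2$, then \eqref{mass} and \eqref{green} imply $\ell\le(p/4+o(1))\gamma^p$. Thus
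$$\ln d=\ell+\ln\mu\le-\Big(\frac{2-p}4+o(1)\Big)\gamma^p,$$
contradicting \eqref{contra}.

From now on $p=2$. Since $e^{2\ell}=2d^2\gamma f(\gamma)$, to contradict \eqref{contra} it suffices to prove that
\begin{equation}\label{goal}
\ell\le\gamma^2/2+C .
\end{equation}
If $m(\gamma^8)\ge8\pi+\frac1{10}$ along a subsequence, this follows from \eqref{green} with $R=\gamma^8$, because $\ln R=o(\gamma^2)$. Hence we may assume, for a fixed $R_0\ge1$, that
\begin{equation}\label{isolated}
8\pi-\tfrac1{10}\le m(R_0)\le m(\gamma^8)\le8\pi+\tfrac1{10}.
\end{equation}

\medskip

\noindent\textbf{Step 4: decay of an isolated peak.} Since $|v|\le2\gamma^2$ and $\psi\le C$, estimates on unit disks give $|\nabla v|\le C\gamma^2$ in $B_{\gamma^8}$. Thus $|\eta|\le e^{-\gamma^2/3}$ there. Write $v=V+H$ in $B_{\gamma^8}$, where
$$V(z):=\frac1{2\pi}\int_{B_{\gamma^8}}\ln\frac{|y|}{|z-y|}\,\psi(y)\,dy .$$
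As $\psi$ is bounded in $L^1\cap L^\infty(B_{\gamma^8})$, we have $|V|\le C\ln\gamma$. Consequently $|H|\le C\gamma^2$, while $-\Delta H=\eta$ and $H(0)=0$. The interior gradient estimate gives $|\nabla H|\le C\gamma^{-6}$ in $D:=B_{\gamma^4}$, so that
\begin{equation}\label{Hsmall}
|H(z)|+|z||\nabla H(z)|\le C\gamma^{-2}\quad\text{in }D .
\end{equation}

Let $2R_0\le|z|\le\gamma^4$. For $|y|\le R_0$ we have $\ln\frac{|y|}{|z-y|}\le\ln\frac{2R_0}{|z|}\le0$, and for all $y$
$$\ln\frac{|y|}{|z-y|}\le\ln(1+|z|)+\ln^+\frac1{|z-y|}.$$
By \eqref{isolated} and the bound on $\psi$, we get $2\pi V(z)\le-(8\pi-\frac3{10})\ln|z|+C$. Together with \eqref{Hsmall} and $v\le4$, this shows that $v\le C-3.9\ln(1+|z|)$ in $\bar D$. In other words,
$$u(x_0+\mu z)\le t(z):=\gamma+\frac{C-3.9\ln(1+|z|)}{\kappa},\qquad\text{where }\frac{t(z)}\gamma\to1\text{ uniformly in }\bar D .$$
Introduce
$$W(z):=\frac{\lambda h\kappa F(u)}{f(\gamma)}(x_0+\mu z).$$
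We have $f(u)\le f(t(z))$ and $\kappa F(u)\le\kappa F(t(z))\le Cf(t(z))$. Hence \eqref{ratio} gives
\begin{equation}\label{decay}
\psi(z)+W(z)\le C(1+|z|)^{-7/2}\quad\text{in }\bar D .
\end{equation}

\medskip

\noindent\textbf{Step 5: the mass to second order.} Let $M:=m(\gamma^4)$. We compute $J:=\int_D\psi\,z\cdot\nabla v\,dz$ in two ways. First, $\nabla W=\psi\nabla v+O(\mu W)$. Integrating by parts and using \eqref{decay}, we find
$$J=-2\int_DW\,dz+\gamma^4\int_{\de D}W+O(\mu)=-2\int_DW\,dz+O(\gamma^{-2}).$$

Second, we insert $v=V+H$. By \eqref{Hsmall}, $H$ contributes $O(\gamma^{-2})$. Symmetrizing in $(y,z)$, the part of $V$ coming from $y\in D$ contributes
$$-\frac1{2\pi}\int_D\int_D\frac{z\cdot(z-y)}{|z-y|^2}\psi(y)\psi(z)\,dy\,dz=-\frac{M^2}{4\pi}.$$
The remaining part of $V$ has gradient $O(\gamma^{-4})$ for $|z|\le\gamma^4/2$, and $O(1)$ everywhere. By \eqref{decay}, its contribution is at most
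$$C\gamma^{-4}+C\int_{|z|\ge\gamma^4/2}|z|^{-5/2}dz\le C\gamma^{-2}.$$
Comparing the two computations,
\begin{equation}\label{poho}
\frac{M^2}{4\pi}=2\int_DW\,dz+O(\gamma^{-2}).
\end{equation}

At the points of $D$ where $u\ge\gamma/2$, \eqref{fF2} and \eqref{almostmax} give
$$\frac W\psi=\frac\gamma u\big(1+O(\gamma^{-2})\big)\ge1-C\gamma^{-2}.$$
At the other points, $\psi\le Cf(\gamma/2)/f(\gamma)\le e^{-\gamma^2/2}$. Hence $\int_DW\,dz\ge M-C\gamma^{-2}$, and \eqref{poho} with \eqref{isolated} implies
$$M\ge8\pi-C\gamma^{-2}.$$
Finally, $\int_D\psi\ln^+|z|\,dz\le C$ by \eqref{decay}. Then \eqref{green} with $R=\gamma^4$ gives
$$4\pi\gamma^2\ge(8\pi-C\gamma^{-2})(\ell-C)-C,$$
which proves \eqref{goal} and the proposition.
\end{proof}

Under each of (H1), (H2), (H3), estimate \eqref{close} shows that $d(x)\to0$ as $u(x)\to\infty$, uniformly in $u$. By elliptic estimates,
\begin{equation}\label{interior}
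\|u\|_{C^2(K)}\le C_K\quad\text{for every compact set }K\subset\Omega .
\end{equation}
It remains to exclude blow-up at the boundary.

\subsection{A Rellich identity}
Let $X\in C^\infty(\bar\Omega,\R^2)$ and $\Phi(t):=\lambda F(t)+st$. We multiply \eqref{Es} by $X\cdot\nabla u$ and integrate by parts. Since $\nabla u=-N\nu$ and $\Phi(u)=0$ on $\de\Omega$, we obtain
\begin{equation}\label{rellich}
\frac12\int_{\de\Omega}(X\cdot\nu)N^2d\xi-\int_\Omega Q_X(\nabla u)\,dx=\int_\Omega\dv(hX)\,\Phi(u)\,dx,
\end{equation}
where $Q_X$ is the field of quadratic forms
$$Q_X(\zeta):=(DX\,\zeta)\cdot\zeta-\frac12(\dv X)|\zeta|^2+(b\cdot\zeta)(X\cdot\zeta).$$
Note that the trace of $Q_X$ is $b\cdot X$.

Multiplying by $u$ instead, we get $\int_\Omega|\nabla u|^2dx=\int_\Omega uLu\,dx+\frac12\int_\Omega u^2\dv b\,dx$. By \eqref{fF} we have $u^2\le C+uLu$. Using this and the Poincar\'e inequality,
\begin{equation}\label{energy}
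\int_\Omega|\nabla u|^2dx\le C+C\int_\Omega uLu\,dx,\qquad\int_\Omega uLu\,dx\le C\int_\Omega|\nabla u|^2dx .
\end{equation}
Again by \eqref{fF}, for every $\ve>0$,
\begin{equation}\label{Phi}
0\le\Phi(u)\le C_\ve+\ve\,uLu .
\end{equation}

\subsection{Ruling out boundary blow-up for an arbitrary drift}

\begin{lem}\label{Lany}
The conclusion of Theorem \ref{Tcomp} holds under (H1) or (H2).
\end{lem}

\begin{proof}
Under either assumption, \eqref{close} implies that for every $\ve>0$ there is $T_\ve\ge\max\{T,1\}$ such that, in the notation of Proposition \ref{Ppeak},
\begin{equation}\label{veryclose}
u(x)\ge T_\ve\quad\Longrightarrow\quad\gamma^p\,d(x)\le\ve .
\end{equation}
Indeed, this is clear if $p<2$, while for $p=2$ we have $\gamma^4d^2\le C\gamma^3e^{\gamma^2}/f(\gamma)$. If in addition $x\in\Gamma(\xi)$, then \eqref{flux} gives
$$u(x)\le\gamma=\gamma^pd\cdot\frac{\gamma^{1-p}}d\le C\ve N(\xi).$$
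Hence the nontangential maximal function $u^*(\xi):=\sup_{\Gamma(\xi)}u$ satisfies
\begin{equation}\label{ustar}
u^*\le T_\ve+C\ve N\quad\text{on }\de\Omega,
\end{equation}
with $C$ independent of $\ve$.

Set $P:=\int_{\de\Omega}N^2d\xi$. By \eqref{interior}, \eqref{shadow}, Fubini's theorem, Lemma \ref{LPoisson} and \eqref{ustar},
\begin{align*}
\int_\Omega uLu\,dx&\le C+4\int_{\de\Omega}\int_{\Gamma(\xi)}\frac{uLu}{d(x)}\,dx\,d\xi\\
&\le C+C\int_{\de\Omega}u^*N\,d\xi\le C_\ve+C\ve P .
\end{align*}
On the other hand, take in \eqref{rellich} any $X$ which equals $\nu$ on $\de\Omega$. By \eqref{energy} and \eqref{Phi}, we get $P\le C+C\int_\Omega uLu\,dx$. Choosing $\ve$ small, we conclude that $P\le C$.

Now let $\ve<d_0$ and suppose that $u(x)\ge T_\ve$ at some point. Then $d(x)<d_0$ by \eqref{veryclose}, and \eqref{shadow} and \eqref{flux} give
$$P\ge\frac{c\,\gamma^{2-2p}}{d(x)}\ge\frac c{\gamma^pd(x)}\ge\frac c\ve,$$
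where we used $p\le2$. For a fixed small $\ve$ this is impossible, and so $u<T_\ve$ in $\Omega$.
\end{proof}

\subsection{Bending the vector field to make the drift coercive}

\begin{lem}\label{Lfield}
Assume \eqref{B}. There are $X\in C^\infty(\bar\Omega,\R^2)$ and $d_1>0$ such that $X\cdot\nu>0$ on $\de\Omega$, and $Q_X(\zeta)\le-c|\zeta|^2$ for all $\zeta\in\R^2$ at all points of $\Sigma:=\{x\in\Omega:d(x)<d_1\}$.
\end{lem}

\begin{proof}
By \eqref{B}, we have $b\cdot\nu<|b|$ on $\de\Omega$, and in particular $b\ne0$ there. The field $Y:=\nu-b/|b|$ therefore satisfies
$$Y\cdot\nu=1-\frac{b\cdot\nu}{|b|}>0,\qquad Y\cdot b=b\cdot\nu-|b|<0\qquad\text{on }\de\Omega .$$
Extend $Y$ smoothly to $\bar\Omega$, and let $X=Y-d\,Z$ near $\de\Omega$, with a smooth field $Z$ to be chosen. On $\de\Omega$ we have $X=Y$ and $\nabla d=-\nu$. In the orthonormal frame $(\tau,\nu)$ this gives
$$Q_X(\zeta)-Q_Y(\zeta)=Z_\tau\zeta_\tau\zeta_\nu+\frac12Z_\nu\big(\zeta_\nu^2-\zeta_\tau^2\big).$$
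The right-hand side is an arbitrary trace-free quadratic form. We can thus choose $Z$ so as to cancel the trace-free part of $Q_Y$ on $\de\Omega$. Then $Q_X(\zeta)=\frac12(b\cdot Y)|\zeta|^2$ on $\de\Omega$, and the lemma follows by continuity.
\end{proof}

\subsection{Proof of Theorem \ref{Tcomp} (completed)}
In view of Lemma \ref{Lany}, we may assume (H3). With $X$ and $\Sigma$ as in Lemma \ref{Lfield}, identity \eqref{rellich} reads
\begin{equation}\label{Aid}
\mathcal{A}(u)=\int_{\Omega\setminus\Sigma}Q_X(\nabla u)\,dx+\int_\Omega\dv(hX)\,\Phi(u)\,dx,
\end{equation}
where
$$\mathcal{A}(u):=\frac12\int_{\de\Omega}(X\cdot\nu)N^2d\xi-\int_\Sigma Q_X(\nabla u)\,dx .$$
The quantity $\mathcal{A}(u)$ is the square of an equivalent Hilbert norm of the pair $(N,\nabla u)$ in $L^2(\de\Omega)\times L^2(\Sigma,\R^2)$. By \eqref{interior}, \eqref{energy} and \eqref{Phi},
$$\int_{\de\Omega}N^2d\xi+\int_\Omega|\nabla u|^2dx\le C_\ve+C\ve\int_\Omega|\nabla u|^2dx .$$
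Taking $\ve$ small, we obtain
\begin{equation}\label{bdd}
\int_{\de\Omega}N^2d\xi+\int_\Omega|\nabla u|^2dx+\int_\Omega uf(u)\,dx\le C .
\end{equation}

Suppose now that $u_k$ solves $(\mathcal{E}_{\lambda_k,s_k})$, with parameters in the given range, and that $\max_\Omega u_k\to\infty$. Up to a subsequence, $(\lambda_k,s_k)\to(\lambda,s)$, and $u_k\to u$ weakly in $H^1_0(\Omega)$ and strongly in $C^1_{loc}(\Omega)$. Both $f(t)$ and $F(t)$ are $o(tf(t))$. Hence \eqref{bdd} and Vitali's theorem give
$$f(u_k)\to f(u),\qquad F(u_k)\to F(u)\qquad\text{in }L^1(\Omega).$$
In particular $u$ is a weak solution of \eqref{Es}. Since $f(t)\le Ce^{2t^2}$ and $e^{u^2}$ belongs to every $L^q(\Omega)$, $q<\infty$, by Trudinger's theorem, we get $u\in C^2(\bar\Omega)$. Thus \eqref{Aid} also holds for $u$.

For $\phi\in C^\infty(\bar\Omega)$, Green's formula gives
$$\int_{\de\Omega}N_k\phi\,d\xi=\int_\Omega\big(\phi Lu_k-\nabla u_k\cdot\nabla\phi-\phi\,b\cdot\nabla u_k\big)dx\to\int_{\de\Omega}N\phi\,d\xi .$$
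By \eqref{bdd}, it follows that $N_k\rightharpoonup N$ in $L^2(\de\Omega)$. The right-hand side of \eqref{Aid} passes to the limit, so that $\mathcal{A}(u_k)\to\mathcal{A}(u)$. Weak convergence and convergence of the norms imply $\nabla u_k\to\nabla u$ in $L^2(\Sigma,\R^2)$, and hence $u_k\to u$ strongly in $H^1_0(\Omega)$. Then, by \eqref{MT}, for large $k$,
$$\int_\Omega f(u_k)^2dx\le Ce^{8\|u\|_{L^\infty}^2}\int_\Omega e^{8(u_k-u)^2}dx\le C .$$
Therefore $(u_k)$ is bounded in $H^2(\Omega)\subset L^\infty(\Omega)$, a contradiction. \hfill$\square$

\begin{rem}\label{Ropt}\upshape
Let $\Omega$ be the unit disk, $h=1$ and $b(x)=(-x_2,x_1)$, so that \eqref{B} holds. Taking $X=b$ in \eqref{rellich} gives $\int_\Omega(b\cdot\nabla u)^2dx=0$. Hence every solution of \eqref{E} is radial and solves $-\Delta u=\lambda f(u)$. De Figueiredo-Ruf \cite{FR} showed that this equation has no positive radial solution for small $\lambda$, for certain $f$ with $f(0)=f'(0)=0$ such that $te^{-t^2}f(t)$ is a positive constant for large $t$. Thus Theorem \ref{T2}(a) is false if the limit in (H3) is only required to be positive.
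\end{rem}

\appendix
\section{Lower bounds for the Green's function and the normal derivative}
Let $G$ be the Dirichlet Green's function of $L$, so that $w(x)=\int_\Omega G(x,y)Lw(y)\,dy$ for every $w\in C^2(\bar\Omega)$ vanishing on $\de\Omega$. We recall that $G(\cdot,y)$ is positive and solves $LG(\cdot,y)=0$ in $\Omega\setminus\{y\}$, is smooth in $\bar\Omega\setminus\{y\}$, vanishes on $\de\Omega$, and is asymptotic to $\frac1{2\pi}\ln\frac1{|\cdot-y|}$ at $y$.

All the estimates below come from one barrier. With $\beta:=\|b\|_{L^\infty}$ and $0<t\le R\le\operatorname{diam}\Omega$, set
$$\omega_R(t):=\int_t^Re^{-\beta\tau}\frac{d\tau}\tau .$$
We have $\omega_R''+\omega_R'/t=\beta|\omega_R'|$. Hence $L\,\omega_R(|\cdot-y|)\le0$ in $B_R(y)\setminus\{y\}$ whenever $B_R(y)\subset\Omega$. Moreover,
\begin{equation}\label{omega}
\max\Big\{c\ln\frac Rt,\ \ln\frac Rt-C\Big\}\le\omega_R(t)\le\ln\frac Rt .
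\end{equation}

\begin{lem}\label{LGreen}
For all $x\ne y$ in $\Omega$ we have $G(x,y)\ge\frac1{2\pi}\ln\frac{d(y)}{|x-y|}-C$.
\end{lem}

\begin{proof}
If $|x-y|\ge d(y)$, this follows from $G\ge0$. Otherwise let $R=d(y)$ and $\ve\in(0,1)$. The inequality $G(\cdot,y)\ge\frac{1-\ve}{2\pi}\omega_R(|\cdot-y|)$ holds near $y$ and on $\de B_R(y)$, hence in $B_R(y)\setminus\{y\}$ by the maximum principle. Let $\ve\to0$ and use \eqref{omega}.
\end{proof}

\begin{lem}\label{LHopf}
Let $\xi\in\de\Omega$, $x\in\Gamma(\xi)$, $d=d(x)$, $x_0\in\bar B_{d/8}(x)$ and $0<r\le d/8$. Let $w$ be either $G(\cdot,x)$, or a function in $C^2(\bar\Omega)$ with $Lw\ge0$ in $\Omega$ and $w=0$ on $\de\Omega$. If $w\ge A>0$ in $\bar B_r(x_0)$, then
$$-\de_\nu w(\xi)\ge\frac{cA}{d\ln(d/r)} .$$
\end{lem}

\begin{proof}
In both cases $w$ is nonnegative and satisfies the comparison principle from below, since $G(\cdot,x)\to+\infty$ at its pole. Let $R=7d/8$, so that $B_R(x_0)\subset\Omega$. Comparing $w$ with $A\,\omega_R(|\cdot-x_0|)/\omega_R(r)$ in $B_R(x_0)\setminus\bar B_r(x_0)$, and using \eqref{omega}, we get
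$$w\ge A':=\frac{cA}{\ln(d/r)}\quad\text{in }\bar B_{5d/8}(x_0).$$
Let $y:=\xi-d\,\nu(\xi)$. By \eqref{cone} and the choice of $d_0$, we have $B_d(y)\subset\Omega$ and $|y-x|\le d/4$. Thus $w\ge A'$ in $\bar B_{d/4}(y)\subset\bar B_{5d/8}(x_0)$. A second comparison gives
$$w\ge A'\,\frac{\omega_d(|\cdot-y|)}{\omega_d(d/4)}\quad\text{in }B_d(y)\setminus\bar B_{d/4}(y).$$
Both sides vanish at $\xi$, and $|\omega_d'(d)|\ge c/d$. The lemma follows.
\end{proof}

\begin{lem}\label{LPoisson}
Let $w\in C^2(\bar\Omega)$ satisfy $Lw\ge0$ in $\Omega$ and $w=0$ on $\de\Omega$. Then, for every $\xi\in\de\Omega$,
$$\int_{\Gamma(\xi)}\frac{Lw(x)}{d(x)}\,dx\le-C\,\de_\nu w(\xi).$$
\end{lem}

\begin{proof}
By Lemma \ref{LGreen}, there is a fixed $\theta\in(0,1/8]$ such that $G(\cdot,x)\ge1$ in $\bar B_{\theta d(x)}(x)$ for all $x\in\Omega$. Lemma \ref{LHopf} with $x_0=x$ and $r=\theta d(x)$ then gives
$$\lim_{t\to0^+}\frac{G(\xi-t\nu(\xi),x)}t\ge\frac c{d(x)}\quad\text{for }x\in\Gamma(\xi).$$
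We conclude by dividing the Green representation of $w(\xi-t\nu(\xi))$ by $t$ and applying Fatou's lemma.
\end{proof}

\end{document}
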